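\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{paralist}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\calclayout

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\gep}{\varepsilon}
\newcommand{\dto}{\stackrel{\mathrm{d}}{\longrightarrow}}
\newcommand{\Di}{\,\mathrm{d}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Joint descendants in random $d$-DAGs]{Joint descendants of arbitrary vertex sets\\ in random $d$-DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}
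\subjclass[2020]{60C05 (Primary); 60F05, 60G55, 05C20, 05C80 (Secondary)}

\begin{document}

\begin{abstract}
We study the vertices that can be reached from every member of a set $S$ in the random recursive DAG with out-degree $d\geq2$. Burghart recently found the asymptotic mean of their number for boundedly many neighbouring vertices, and the order of magnitude of the earliest non-descendant of a single vertex. We determine the joint limit law of both quantities, with convergence of all moments, for arbitrary finite or infinite sets $S$ with $\min S\to\infty$. The scales depend only on $\sum_{v\in S}(v-1)^{-d}$, and every subsequential limit is an explicit functional of independent gamma variables and a Poisson process. The cases $S=\{n,n+1\}$ and $S=\{n\}$ complete the solution of two problems of Janson. At the other extreme, the number of vertices that are descendants of all vertices after $n$ has order $n^{(1-1/d)^2}$, and the same limit law governs every window of consecutive vertices whose length tends to infinity.
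\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

Fix an integer $d\geq 2$, and let $G$ be the random directed acyclic graph on $\IN=\{1,2,\dots\}$ in which each vertex $v\geq2$ sends out $d$ arrows, whose targets are uniform on $[v-1]$ and are all independent. The restriction $G_n$ of $G$ to $[n]$ is the \emph{random recursive $d$-DAG}.

This graph is a standard model of a random circuit. Its path lengths are treated in \cite{BF,DJ}, its large degrees in \cite{DL,EL}, and its relation to multi-draw P\'olya urns in \cite{MS}. Our subject is reachability. Let $D_v$ be the set of \emph{descendants} of $v$, that is, of endpoints of directed paths starting in $v$, with $v$ itself included. Throughout, we put
\[
 \alpha:=\frac{d-1}{d+1},\qquad \beta:=\frac{d-1}{d},\qquad \theta:=\frac{d}{d-1},\qquad \kappa:=\frac{\pi}{d\sin(\pi/d)},
\]
and let $\gamma,\gamma_1,\gamma_2,\dots$ be independent with density $y^{\theta-1}e^{-y}/\Gamma(\theta)$ on $(0,\infty)$. In answer to a question of Knuth, Janson proved the following; see \cite{JL} for a preferential attachment analogue.

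\begin{theorem}[{\cite[Theorem~1.4]{Jan}}]\label{thm:Janson}
 As $n\to\infty$, we have $n^{-\beta}|D_n|\dto\kappa\big((d-1)\gamma\big)^{1/d}$, and all moments converge.
\end{theorem}

Janson went on to ask for
\begin{enumerate}[(i)]
 \item the asymptotic mean and distribution of $|D_n\cap D_{n+1}|$ (\cite[Problem~9.7]{Jan}, stated there for $d=2$), and
 \item the position of the earliest vertex outside $D_n$ (as recorded in \cite{Bur}).
\end{enumerate}
The best answers known to us are due to Burghart \cite{Bur}; see also the conference paper \cite{BurA}.

\begin{theorem}[{\cite[Theorems~2 and 8]{Bur}}]\label{thm:Burghart}
 As $n\to\infty$,
 \[
  n^{-\beta}\,\IE|D_n\cap D_{n+1}|\to\kappa(d-1)^{1/d}\left[\frac{2\Gamma(\theta+1/d)}{\Gamma(\theta)}-\frac{\Gamma(2\theta+1/d)}{\Gamma(2\theta)}\right].
 \]
 Furthermore, $\IP([m]\subseteq D_n)$ tends to $1$ if $m/n^\alpha\to0$, and to $0$ if $m/n^\alpha\to\infty$.
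\end{theorem}

The first statement extends to boundedly many vertices at bounded distances \cite[Remark~3]{Bur}. The limit law and the higher moments in (i) are left open in \cite{Bur}, as is the question whether the earliest non-descendant is concentrated \cite[Remark~10]{Bur}. We settle these questions as special cases of a theorem in which $\{n,n+1\}$ is replaced by an arbitrary set of vertices, of any size and with any spacing.

The proof reads the graph in both directions. In Section~\ref{sec:nonanc} we go forwards, and use Burghart's exact formula for the number of ancestors to show that all but a tight number of members of the set may be discarded. This truncation, Lemma~\ref{lem:trunc}, is the step that makes large and infinite sets accessible. In Section~\ref{sec:expl} we go backwards from finitely many vertices. The backward exploration and the approximation of its first phase by a Yule process are Janson's \cite{Jan}; for $d=2$, the density of descendants and the asymptotic independence of different starting vertices are discussed in \cite[Section~9]{Jan}. We count targets where he counts arrows, which leads to an exact logistic recursion. Section~\ref{sec:tech} contains the limit theorem for finitely many vertices. It uses two ideas from \cite{Bur}: the passage from intersections to unions, noted there for expectations, and the search for early non-descendants among the sources of $G_k$ with $k$ of order $n^\beta$. We study the limiting objects in Section~\ref{sec:int} and assemble the proof in Section~\ref{sec:proof}.

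\subsection{Main results}

For a non-empty set $S\subseteq\{2,3,\dots\}$, define
\[
 J_S:=\bigcap_{v\in S}D_v,\qquad L_S:=\min(\IN\setminus J_S),\qquad M_S:=\min_{v\in S}|D_v|,
\]
and call
\begin{equation}\label{eq:sigma}
 \sigma(S):=\Big(\sum_{v\in S}(v-1)^{-d}\Big)^{-1/d}
\end{equation}
the \emph{scale} of $S$. Consider deterministic sets $S_n=\{v_{n,1}<v_{n,2}<\cdots\}$, where $v_{n,j}:=\infty$ for $j>|S_n|$, and write $\sigma_n=\sigma(S_n)$. Since $d\geq2$, we have $\sigma_n\to\infty$ if and only if $\min S_n\to\infty$. We say that $(S_n)$ has \emph{profile} $(x_j)_{j\geq1}$ if
\[
 \sigma_n\to\infty\qquad\text{and}\qquad v_{n,j}/\sigma_n\to x_j\in[1,\infty]\quad\text{for every }j.
\]
By a diagonal argument, every sequence with $\min S_n\to\infty$ has a subsequence with a profile. By Fatou's lemma,
\[
 \lambda:=1-\sum_{j\geq1}x_j^{-d}\in[0,1].
\]

To a profile we attach a point process $\Xi$ on $(0,\infty)$. It consists of the points $(d-1)x_j^{d-1}\gamma_j$ with $x_j<\infty$, and of the points of an independent Poisson process with intensity
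\begin{equation}\label{eq:intensity}
 \frac{\lambda\,y^{\theta-1}}{(d-1)^\theta\,\Gamma(\theta)}\Di y.
\end{equation}
Finally, we set
\begin{equation}\label{eq:functionals}
\begin{gathered}
 F(u):=\prod_{\xi\in\Xi}\big(1-e^{-u\xi}\big),\\
 Z:=\Gamma\Big(1+\frac1d\Big)\int_0^\infty F(t^{-d})\Di t,\qquad
 \Lambda:=\int_0^\infty\big(1-F(u)\big)\Di u.
\end{gathered}
\end{equation}
We check in Section~\ref{sec:int} that almost surely $\min\Xi$ exists and $Z,\Lambda\in(0,\infty)$.

\begin{theorem}\label{thm:main}
 Suppose that $(S_n)$ has profile $(x_j)$. Then
 \begin{equation}\label{eq:main}
  \Big(\sigma_n^{-\beta}|J_{S_n}|,\ \sigma_n^{-\beta}M_{S_n},\ \sum_{i\in\IN\setminus J_{S_n}}\delta_{i/\sigma_n^\alpha}\Big)
  \dto\big(Z,\ \kappa(\min\Xi)^{1/d},\ \Pi\big),
 \end{equation}
 where, given $\Xi$, the process $\Pi$ is Poisson on $[0,\infty)$ with intensity $\Lambda t^d\Di t$. Jointly with this,
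 \begin{equation}\label{eq:mainL}
  \sigma_n^{-\alpha}L_{S_n}\dto\min\Pi=\big((d+1)\mathbf e/\Lambda\big)^{1/(d+1)},
 \end{equation}
 where $\mathbf e$ is standard exponential and independent of $\Xi$. All moments and mixed moments of $\sigma_n^{-\beta}|J_{S_n}|$, $\sigma_n^{-\beta}M_{S_n}$ and $\sigma_n^{-\alpha}L_{S_n}$ converge to those of the limits.
\end{theorem}

In particular, passing to subsequences shows that $\IE|J_S|=\Theta(\sigma(S)^\beta)$ and $\IE L_S=\Theta(\sigma(S)^\alpha)$, uniformly over all sets $S$ with large minimum. The two smallest instances of the theorem answer (i) and (ii).

\begin{corollary}\label{cor:two}
 As $n\to\infty$, with convergence of all moments,
 \begin{align}
  n^{-\beta}|D_n\cap D_{n+1}|&\dto\kappa(d-1)^{1/d}\Big(\gamma_1^{1/d}+\gamma_2^{1/d}-(\gamma_1+\gamma_2)^{1/d}\Big),\label{eq:pair}\\
  n^{-\alpha}\min(\IN\setminus D_n)&\dto\big((d^2-1)\,\gamma\,\mathbf e\big)^{1/(d+1)}.\label{eq:single}
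 \end{align}
 The convergence \eqref{eq:single} holds jointly with Theorem~\ref{thm:Janson}, with the same $\gamma$.
\end{corollary}

\begin{remark}
 Theorem~\ref{thm:Burghart} follows by taking expectations in \eqref{eq:pair} and noting that the limit in \eqref{eq:single} is positive and finite. That limit has full support on $(0,\infty)$, so the earliest non-descendant is not concentrated, as Burghart suspected. The early non-descendants of $n$ converge to a mixed Poisson process with random intensity $t^d\Di t/((d-1)\gamma)$.
\end{remark}

For long windows, the Poisson part of $\Xi$ takes over, and the limit no longer depends on the length of the window.

\begin{corollary}\label{cor:window}
 Let $S_n=\{v\in\IN:n<v\leq n+m_n\}$, where $m_n\to\infty$ at any rate and $m_n=\infty$ is allowed. Then Theorem~\ref{thm:main} applies with $\lambda=1$, all $x_j=\infty$, and
 \[
  \sigma_n\sim\Big(\frac{d-1}{n^{1-d}-(n+m_n)^{1-d}}\Big)^{1/d}.
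 \]
 Moreover,
 \begin{align}
  \sigma_n^{-\beta}\,\IE|J_{S_n}|&\to(d-1)^{1/d}\,\Gamma\Big(1+\frac1d\Big)\Gamma\Big(1+\frac{d-1}{d^2}\Big),\label{eq:windowmean}\\
  \IP\big(M_{S_n}>t\sigma_n^\beta\big)&\to\exp\Big(-\frac{(t/\kappa)^{d\theta}}{(d-1)^\theta\,\Gamma(\theta+1)}\Big),\qquad t>0.\label{eq:weibull}
 \end{align}
\end{corollary}

Thus $|J_{S_n}|$ has order $n^\beta m_n^{-\beta/d}$ if $m_n\leq n$, and order $n^{\beta^2}$ if $m_n\geq n$. To illustrate, for $d=2$ we get
\[
 \IE\Big|\bigcap_{v>n}D_v\Big|\sim\Gamma\big(\tfrac32\big)\Gamma\big(\tfrac54\big)\,n^{1/4},\qquad
 \IP\Big(\min_{v>n}|D_v|>tn^{1/4}\Big)\to e^{-8t^4/\pi^4},
\]
and the earliest vertex missed by some $v>n$ has order $n^{1/6}$.

\subsection{Notation}

The letter $C$ stands for positive constants that do not depend on $n$ and may differ between occurrences. Unspecified limits refer to $n\to\infty$, and \emph{whp} means with probability tending to $1$. We identify a point configuration with its counting measure. Locally finite measures on $[0,\infty)$ carry the vague topology, metrized so that the distance of two measures that agree on $[0,T]$ tends to $0$ uniformly as $T\to\infty$.

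We repeatedly use the following \emph{approximation theorem} \cite[Theorem~3.2]{Bil}. If $X_n^K\dto X^K$ for each $K$, if $X^K\dto X$ as $K\to\infty$, and if $\lim_K\limsup_n\IP(\operatorname{dist}(X_n^K,X_n)>\gep)=0$ for each $\gep>0$, then $X_n\dto X$.

\section{The Non-Ancestor Process}\label{sec:nonanc}

Let $B_i:=\{v\in\IN:i\notin D_v\}$ be the set of non-ancestors of $i$, and let $b_i(k):=|B_i\cap[k]|$. Note that $B_1=\emptyset$ and $[i-1]\subseteq B_i$, and that a vertex $v>i$ belongs to $B_i$ precisely when all its arrows end in $B_i$. Let $O_k$ be the set of \emph{sources} (vertices of in-degree $0$) of $G_k$. We need two exact formulas of Burghart; the first is stated in \cite{Bur} for the number $k-b_i(k)$ of ancestors.

\begin{lemma}[{\cite[Lemmas~14 and 20]{Bur}}]\label{lem:exact}
 For $2\leq i\leq k$ and $i-1\leq l\leq k-1$,
 \begin{equation}\label{eq:bdist}
  \IP(b_i(k)=l)=\Big(\frac{i-1}{l}\Big)^d\prod_{h=l+1}^{k-1}\Big[1-\Big(\frac{i-1}{h}\Big)^d\Big].
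 \end{equation}
 For $q<k$ and $1\leq i_1<\dots<i_q\leq k$,
 \begin{equation}\label{eq:sources}
  \IP(i_1,\dots,i_q\in O_k)=\prod_{j=1}^q\Big(\frac{i_j-j}{k-j}\Big)^d.
 \end{equation}
\end{lemma}

From \eqref{eq:bdist} we only use that $\IP(b_i(k)=l)\leq((i-1)/l)^d$. For real $y\geq1$ we have $\sum_{l\geq y}l^{-d}\leq2y^{1-d}$, and $b_i(k)$ increases to $|B_i|$ as $k\to\infty$. Hence, for $k\geq i$,
\begin{equation}\label{eq:bbounds}
 \IP(|B_i|>y)\leq2i^dy^{1-d},\qquad \IE\big[b_i(k)^d\,\one\{b_i(k)\leq y\}\big]\leq i^dy.
\end{equation}
Similarly, for $v>i$,
\begin{equation}\label{eq:nondesc}
 \IP(i\notin D_v)=\frac{\IE\, b_i(v-1)^d}{(v-1)^d}\leq\frac{(i-1)^d}{(v-1)^{d-1}}.
\end{equation}

The members of $S$ that matter turn out to be those whose arrows all end early. For $k\in\IN$, define
\begin{align*}
 S(k)&:=\{v\in S:\text{all arrows of $v$ end in }[k]\},\\
 \cB_k&:=\{i\in[k]:i\notin D_v\text{ for some }v\in S\setminus S(k)\}.
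\end{align*}
A union bound based on \eqref{eq:nondesc} does not control $\cB_k$, since $\sum_{v\in S}v^{1-d}$ can be much larger than $\sigma(S)^{1-d}$. We therefore first remove the event that $B_i$ is large.

\begin{lemma}\label{lem:trunc}
 Let $\sigma=\sigma(S)$ and suppose $k\geq\sigma\geq1$. Then, for all $i\in[k]$,
 \[
  \IP(i\in\cB_k)\leq(2d+2)\Big(\frac\sigma k\Big)^{1/3}\frac{i^d}{\sigma^{d-1}}.
 \]
\end{lemma}

\begin{proof}
 Let $y\geq1$, and let $W$ be the number of $w>k$ with $w\in B_i$ and $b_i(w-1)\leq y$. By \eqref{eq:bbounds},
 \[
  \IE W=\sum_{w>k}\frac{\IE\big[b_i(w-1)^d\,\one\{b_i(w-1)\leq y\}\big]}{(w-1)^d}\leq2i^dyk^{1-d}.
 \]
 If $v\in S$ lies in $B_i\setminus S(k)$, then $v>k+1$, all arrows of $v$ end in $B_i$, and at least one of them ends in $B_i\cap(k,v)$. Given $G_{v-1}$, this has probability at most
 \[
  d\,|B_i\cap(k,v)|\,b_i(v-1)^{d-1}(v-1)^{-d}.
 \]
 On the event $b_i(v-1)\leq y$, which is determined by $G_{v-1}$, we have $|B_i\cap(k,v)|\leq W$. Therefore
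 \[
  \IP\big(v\in B_i\setminus S(k),\ b_i(v-1)\leq y\big)\leq dy^{d-1}(v-1)^{-d}\,\IE W.
 \]
 Summing over $v\in S$ and adding $\IP(|B_i|>y)$, we obtain
 \[
  \IP(i\in\cB_k)\leq2d\,i^dy^dk^{1-d}\sigma^{-d}+2i^dy^{1-d}.
 \]
 For $y=\sigma(k/\sigma)^{1/3}$, the right-hand side equals
 \[
  i^d\sigma^{1-d}\big(2d(\sigma/k)^{2d/3-1}+2(\sigma/k)^{(d-1)/3}\big),
 \]
 and both exponents are at least $1/3$.
\end{proof}

\begin{lemma}\label{lem:first}
 We have $\IP(S(k)=\emptyset)\leq\exp(-(k/\sigma(S))^d)$. Conditioned on $S(k)\neq\emptyset$, and with $v^*:=\min S(k)$, the set $D_{v^*}\setminus\{v^*\}$ has the unconditional law of $D_w\setminus\{w\}$, where $w=\min(\min S,k+1)$.
\end{lemma}

\begin{proof}
 If $\min S\leq k+1$, then $\min S\in S(k)$ always, and there is nothing to prove. Otherwise the vertices $v\in S$ join $S(k)$ independently with probabilities $(k/(v-1))^d$, which gives the bound. Given $S(k)$, the arrows of its members are uniform on $[k]$ and independent of each other and of $G_k$, just like those of the vertex $k+1$.
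\end{proof}

\section{The Exploration Process}\label{sec:expl}

For a finite non-empty set $V$ of vertices, let $D_V:=\bigcup_{v\in V}D_v$. For $1\leq k<\min V$, let $H_k^V$ be the set of vertices in $[k]$ that receive an arrow from $D_V\setminus[k]$, and put
\[
 R_k^V:=|H_k^V|,\qquad\rho_k^V:=R_k^V/k.
\]
We write $H_k^v$ for $H_k^{\{v\}}$, and so on, and omit $V$ when it is clear. Observe that $H_k^V=\bigcup_{v\in V}H_k^v$, and that $k\in D_V$ if and only if $k\in H_k^V$.

A permutation of $[k]$ acts on the arrows starting in $(k,\infty)$ by moving those targets that lie in $[k]$, and this action preserves their law. Let $\cF_k$ be the $\sigma$-field of events that depend only on these arrows and are invariant under all such permutations. Then $\cF_k\subseteq\cF_{k-1}$, and both $\rho_k$ and $D_V\setminus[k]$ are $\cF_k$-measurable. By symmetry, given $\cF_k$, the set $H_k^V$ is uniform among the subsets of $[k]$ of its size and is independent of $G_k$. The same holds for $\bigcap_{v\in V}H_k^v$.

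\begin{lemma}\label{lem:rec}
 Let
 \[
  h_k:=\frac{k}{k-1}\Big(1-\Big(1-\frac1{k-1}\Big)^d\Big)=\frac dk+O(k^{-2}),\qquad\varphi_k(z):=z+h_kz(1-z).
 \]
 For $2\leq k<\min V$ we have $\IP(k\in D_V\mid\cF_k)=\rho_k$ and
 \begin{equation}\label{eq:rec}
  \IE[\rho_{k-1}\mid\cF_k]=\varphi_k(\rho_k),\quad
  \operatorname{Var}(\rho_{k-1}\mid\cF_k)\leq\frac{d^2\rho_k}{(k-1)^2},\quad
  |\rho_{k-1}-\rho_k|\leq\frac{d+1}{k-1}.
 \end{equation}
 Moreover, for $q\in\IN$, $k<v$ and real $y\geq1$,
 \begin{equation}\label{eq:rhomom}
  \IE(\rho_k^v)^q\leq C_q\Big(\frac{v^{d-1}}{k^d}\Big)^q,\qquad \IE|D_v\cap(y,\infty)|\leq1+C\Big(\frac vy\Big)^{d-1}.
 \end{equation}
\end{lemma}

\begin{proof}
 Condition on $\cF_k$. With probability $1-\rho_k$ we have $k\notin H_k$, and then $H_{k-1}=H_k$. Otherwise $H_{k-1}$ arises from $H_k$ by deleting $k$ and adding the targets of $k$. Each of the $k-R_k$ vertices of $[k-1]\setminus H_k$ is then added with probability $(k-1)h_k/k$. Thus
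 \[
  \IE[R_{k-1}\mid\cF_k]=k\rho_k+\rho_k\big(-1+(k-1)h_k(1-\rho_k)\big)=(k-1)\varphi_k(\rho_k).
 \]
 The other two claims in \eqref{eq:rec} follow from $|R_{k-1}-R_k|\leq d\,\one\{k\in H_k\}$.

 Now let $V=\{v\}$ and $f(x):=\prod_{j=0}^{q-1}(x+j(d-1))$. Since $R_{k-1}\leq R_k+(d-1)\one\{k\in H_k\}$,
 \[
  \IE[f(R_{k-1})\mid\cF_k]\leq f(R_k)+\frac{R_k}{k}\big(f(R_k+d-1)-f(R_k)\big)=\Big(1+\frac{q(d-1)}k\Big)f(R_k).
 \]
 Starting from $R_{v-1}\leq d$, we get $\IE R_k^q\leq f(d)(v/k)^{q(d-1)}$, which is the first bound in \eqref{eq:rhomom}. The second follows by summing the case $q=1$ over $y<k<v$.
\end{proof}

For the rest of this section and in the next, fix $r\geq1$. Let $s=s_n\to\infty$ be real numbers, and let $v_1,\dots,v_r$ be distinct vertices, depending on $n$, with $v_j/s\to x_j\in(0,\infty)$. The letter $I$ ranges over the non-empty subsets of $[r]$. We write $D^I$ and $\rho^I_k$ for $D_V$ and $\rho_k^V$ with $V=\{v_j:j\in I\}$, and set
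\[
 \xi_j:=(d-1)x_j^{d-1}\gamma_j,\qquad\xi_I:=\sum_{j\in I}\xi_j,\qquad N:=s^\beta,\qquad A:=s^\alpha.
\]
Note that $N^d=A^{d+1}=s^{d-1}$. The next lemma is a version of the Yule approximation in \cite[Section~3]{Jan} with several starting vertices.

\begin{lemma}\label{lem:yule}
 Let $0<\gep<\min_jx_j$ and $m=\floor{\gep s}$. Then whp the sets $H_m^{v_1},\dots,H_m^{v_r}$ are disjoint, and $(\gep^{d-1}R_m^{v_j})_{j\leq r}\dto(\xi_j^\gep)_{j\leq r}$, where the $\xi_j^\gep$ are independent and $\xi_j^\gep\dto\xi_j$ as $\gep\to0$.
\end{lemma}

\begin{proof}
 Take $r$ infinite $d$-ary trees, with independent uniform variables on $(0,1)$ attached to the edges. Give each node a real label and an integer label: the $j$-th root gets $(x_j,v_j)$, and a child joined by an edge with variable $U$ to a node labelled $(x,w)$ gets $(xU,\ceil{(w-1)U})$. Call a node \emph{inner} if its real label exceeds $\gep$, and keep only the inner nodes and their children.

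 Regard each edge as a particle with lifetime $-\log U$. The number of leaves in the $j$-th remaining tree is then $Y_j(\log(x_j/\gep))$, where $Y_1,\dots,Y_r$ are independent branching processes that start with $d$ particles and in which each particle is replaced by $d$ new ones at rate $1$. The process $(Y_j-d)/(d-1)$ jumps from $l$ to $l+1$ at rate $(d-1)(l+\theta)$. Its value at time $t$ is therefore negative binomial with parameters $\theta$ and $e^{-(d-1)t}$. In particular, the remaining forest is almost surely finite, and $e^{-(d-1)t}Y_j(t)\dto(d-1)\gamma$ as $t\to\infty$. So the variables $\xi_j^\gep:=\gep^{d-1}Y_j(\log(x_j/\gep))$ have the stated properties.

 The integer label of a fixed node, divided by $s$, converges to its real label. Almost surely no real label equals $\gep$, and only roots can share a real label. Hence whp the remaining nodes have distinct integer labels, and these exceed $m$ exactly at the inner nodes. Now generate the descendants of $v_1,\dots,v_r$ in $(m,\infty)$ in decreasing order, using for the arrows of each vertex the variables below one node through which it has been reached. This gives the correct law, and on the event just described, $H_m^{v_j}$ is the set of integer labels of the leaves of the $j$-th tree.
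\end{proof}

\begin{lemma}\label{lem:density}
 Jointly for all $I$ and any finitely many $t>0$,
 \[
  \rho^I_{\floor{tN}}\dto\frac{\xi_I}{\xi_I+t^d}.
 \]
\end{lemma}

\begin{proof}
 Let $k=\floor{tN}$, let $\gep$ and $m$ be as in Lemma~\ref{lem:yule}, and write $\rho_l=\rho_l^I$. Define $\cF_m$-measurable variables by $z_m:=\rho_m$ and $z_{l-1}:=\varphi_l(z_l)$ for $k<l\leq m$. For large $n$ we have $h_l\leq1/2$ in this range, so $\varphi_l$ maps $[0,1]$ into itself with Lipschitz constant $1+h_l$. By \eqref{eq:rec} and \eqref{eq:rhomom},
 \[
  \IE(\rho_{l-1}-z_{l-1})^2\leq(1+h_l)^2\,\IE(\rho_l-z_l)^2+Cs^{d-1}l^{-d-2}.
 \]
 Since $\prod_{j=k+1}^l(1+h_j)\leq C(l/k)^d$, iteration gives
 \begin{equation}\label{eq:L2}
  \IE(\rho_k-z_k)^2\leq C\sum_{l=k+1}^m\Big(\frac lk\Big)^{2d}\frac{s^{d-1}}{l^{d+2}}\leq C\frac{(sm)^{d-1}}{k^{2d}}\leq C\gep^{d-1}t^{-2d},
 \end{equation}
 with $C$ independent of $\gep$.

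 By Lemma~\ref{lem:yule}, $z_m\to0$ in probability. When $z_m<1$, we have
 \[
  \frac{z_{l-1}}{1-z_{l-1}}=\frac{z_l}{1-z_l}\cdot\frac{1+h_l(1-z_l)}{1-h_lz_l}=\frac{z_l}{1-z_l}\exp\Big(\frac dl+O(l^{-2})\Big),
 \]
 with a deterministic bound on the error. Multiplying and using Lemma~\ref{lem:yule} again,
 \[
  \frac{z_k}{1-z_k}=\big(1+O(1/k)\big)\frac{m^{d-1}R_m}{k^d(1-\rho_m)}\dto t^{-d}\sum_{j\in I}\xi_j^\gep,
 \]
 jointly in $I$ and $t$. Letting $\gep\to0$, we conclude by \eqref{eq:L2} and the approximation theorem.
\end{proof}

\section{A Technical Theorem}\label{sec:tech}

We can now treat finitely many vertices. Keeping the notation of Section~\ref{sec:expl}, let
\[
 \Pi_n:=\sum_{i\notin D_{v_1}\cap\dots\cap D_{v_r}}\delta_{i/A}.
\]

\begin{theorem}\label{thm:tech}
 We have
 \[
  \big((N^{-1}|D^I|)_I,\ \Pi_n\big)\dto\big((\kappa\xi_I^{1/d})_I,\ \Pi\big),
 \]
 where, given $\xi_1,\dots,\xi_r$, the process $\Pi$ is Poisson with intensity $\sum_I(-1)^{|I|+1}\xi_I^{-1}\,t^d\Di t$.
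\end{theorem}

For the proof, we cut the graph at $k=\floor{\eta N}$, with $\eta>0$ fixed. Let $\Pi_n^\eta$ be the part of $\Pi_n$ that comes from vertices $i\in O_k$, and put
\[
 \Lambda_\eta:=\sum_I\frac{(-1)^{|I|+1}}{\xi_I+\eta^d}.
\]
We show the following two claims.
\begin{enumerate}[(a)]
 \item Jointly, $N^{-1}|D^I\setminus[k]|\dto\int_\eta^\infty\xi_I/(\xi_I+t^d)\Di t$ for all $I$, and $\Pi_n^\eta\dto\Pi^\eta$, where $\Pi^\eta$ is conditionally Poisson with intensity $\Lambda_\eta t^d\Di t$.
 \item For each $T>0$, we have $\lim_{\eta\to0}\limsup_n\IP(\Pi_n\neq\Pi_n^\eta\text{ on }[0,T])=0$.
\end{enumerate}
Since $|D^I\cap[k]|\leq\eta N$ and $\int_0^\infty\xi/(\xi+t^d)\Di t=\kappa\xi^{1/d}$, Theorem~\ref{thm:tech} then follows from the approximation theorem as $\eta\to0$.

\subsection{Proof of Claim (a)}

Let $T>\eta$. By Lemma~\ref{lem:rec}, the variables $\one\{l\in D^I\}-\rho_l^I$ are bounded martingale differences as $l$ decreases. Their sum over $k<l\leq TN$ thus has second moment at most $TN=o(N^2)$. By the last bound in \eqref{eq:rec}, the sum $N^{-1}\sum_{k<l\leq TN}\rho_l^I$ differs from a Riemann sum of mesh $\delta$ for $t\mapsto\rho^I_{\floor{tN}}$ on $[\eta,T]$ by at most $CT\delta/\eta+o(1)$. Finally, by \eqref{eq:rhomom},
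\[
 N^{-1}\IE|D^I\cap(TN,\infty)|\leq CT^{1-d}+o(1).
\]
We apply Lemma~\ref{lem:density}, and let first $\delta\to0$ and then $T\to\infty$. This gives
\begin{equation}\label{eq:bulk}
 \Big(\rho_k^I,\ \frac{|D^I\setminus[k]|}{N}\Big)_I\dto\Big(\frac{\xi_I}{\xi_I+\eta^d},\ \int_\eta^\infty\frac{\xi_I}{\xi_I+t^d}\Di t\Big)_I.
\end{equation}

A source of $G_k$ lies in $D_{v_j}$ if and only if it lies in $H_k^{v_j}$. Hence the points of $\Pi_n^\eta$ correspond to $O_k\cap P$, where $P:=[k]\setminus\bigcap_jH_k^{v_j}$. By inclusion--exclusion, and jointly with \eqref{eq:bulk},
\begin{equation}\label{eq:p}
 p:=\frac{|P|}{k}=\sum_I(-1)^{|I|+1}(1-\rho_k^I)\dto\eta^d\Lambda_\eta.
\end{equation}
Let $g\geq0$ be continuous with compact support in $[0,\infty)$, and put $\psi=1-e^{-g}$. Given $\cF_k$, the set $P$ is a uniform subset of its size, independent of $O_k$. Expanding $\prod_{i\in O_k\cap P}(1-\psi(i/A))$ and using \eqref{eq:sources}, we find
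\[
 \IE\big[e^{-\int g\Di\Pi_n^\eta}\mid\cF_k\big]=\sum_{q\geq0}(-1)^qc_{n,q}\prod_{j=0}^{q-1}\frac{|P|-j}{k-j},
\]
where
\[
 c_{n,q}:=\sum_{i_1<\dots<i_q}\ \prod_{j=1}^q\Big(\frac{i_j-j}{k-j}\Big)^d\psi(i_j/A).
\]
Only indices $i_j=O(A)=o(k)$ contribute here. We have $(i_j-j)/(k-j)\leq i_j/k$ and $A^{d+1}/k^d\to\eta^{-d}$. Therefore $c_{n,q}\leq C^q/q!$ and, as a Riemann sum,
\[
 c_{n,q}\to\frac1{q!}\Big(\eta^{-d}\int_0^\infty\psi(t)t^d\Di t\Big)^q.
\]
The factor $\prod_{j<q}(|P|-j)/(k-j)$ lies in $[0,1]$ and equals $p^q+O(q^2/k)$. Thus
\[
 \IE\big[e^{-\int g\Di\Pi_n^\eta}\mid\cF_k\big]=\exp\Big(-p\,\eta^{-d}\int_0^\infty\psi(t)t^d\Di t\Big)+o(1),
\]
with a deterministic bound on the error. The right-hand side is the Laplace functional of a Poisson process, up to this error. Since the variables in \eqref{eq:bulk} and \eqref{eq:p} are $\cF_k$-measurable, the joint convergence in (a) follows.

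\subsection{Proof of Claim (b)}

If the two processes differ on $[0,T]$, then there are $j\in[r]$ and $i\leq TA$ with $i\notin D_{v_j}$ and $i\notin O_k$. For large $n$ we have $TA<k$, and by independence and \eqref{eq:sources},
\[
 \IP(i\notin D_{v_j},\ i\in O_k)=\Big(\frac{i-1}{k-1}\Big)^d\,\IE(1-\rho_k^{v_j}).
\]
Subtracting this from \eqref{eq:nondesc} gives
\[
 \IP(i\notin D_{v_j},\ i\notin O_k)\leq(i-1)^d\Big(\frac1{(v_j-1)^{d-1}}-\frac{\IE(1-\rho_k^{v_j})}{(k-1)^d}\Big).
\]
We sum over $i$ and $j$, and use Lemma~\ref{lem:density} with bounded convergence, to get
\[
 \limsup_n\IP(\Pi_n\neq\Pi_n^\eta\text{ on }[0,T])\leq\frac{T^{d+1}}{d+1}\sum_{j=1}^r\Big(x_j^{1-d}-\IE\frac1{\xi_j+\eta^d}\Big).
\]
Now $\IE\gamma^{-1}=1/(\theta-1)=d-1$, so $\IE\xi_j^{-1}=x_j^{1-d}$. By monotone convergence, the right-hand side tends to $0$ with $\eta$. This proves (b), and with it Theorem~\ref{thm:tech}.

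\section{Evaluation and Approximation of the Limit}\label{sec:int}

Fix a profile, and let $\Xi$ be its point process.

\subsection{Evaluation of integrals}

The configuration $\Xi$ is almost surely non-empty, since either $x_1<\infty$ or $\lambda=1$. Also,
\[
 \IE\sum_{\xi\in\Xi}e^{-\xi}=\sum_j\big(1+(d-1)x_j^{d-1}\big)^{-\theta}+\lambda(d-1)^{-\theta}\leq(d-1)^{-\theta}.
\]
So almost surely $\sum_\xi e^{-\xi}<\infty$, and $\Xi$ has a smallest point $\xi_*>0$. We have $F(u)\leq1-e^{-u\xi_*}$ for all $u>0$, and $1-F(u)\leq e^{-(u-1)\xi_*}\sum_\xi e^{-\xi}$ for $u\geq1$. These two bounds show that $Z,\Lambda\in(0,\infty)$.

The definitions \eqref{eq:functionals} also make sense for any finite configuration $\{\xi_1,\dots,\xi_r\}$ with $r\geq1$. In this case $F(u)=\sum_I(-1)^{|I|+1}(1-e^{-u\xi_I})$, with $\xi_I=\sum_{j\in I}\xi_j$. Since $\int_0^\infty(1-e^{-\xi/t^d})\Di t=\Gamma(1-1/d)\xi^{1/d}$ and $\Gamma(1+1/d)\Gamma(1-1/d)=\kappa$, we obtain
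\begin{equation}\label{eq:finite}
 Z=\kappa\sum_I(-1)^{|I|+1}\xi_I^{1/d},\qquad\Lambda=\sum_I(-1)^{|I|+1}\xi_I^{-1}.
\end{equation}

For a general profile, the Laplace transform of $\gamma$ and the generating functional of the Poisson process give
\[
 \IE F(u)=\exp\big(-\lambda((d-1)u)^{-\theta}\big)\prod_j\Big(1-\big(1+(d-1)x_j^{d-1}u\big)^{-\theta}\Big).
\]
Hence, by Tonelli's theorem and a linear substitution,
\begin{equation}\label{eq:EZ}
 \IE Z=(d-1)^{1/d}\,\Gamma\Big(1+\frac1d\Big)\int_0^\infty e^{-\lambda t^{d\theta}}\prod_j\Big(1-\big(1+x_j^{d-1}t^{-d}\big)^{-\theta}\Big)\Di t.
\end{equation}

\subsection{Finite approximations}\label{ssec:XiK}

Let $K>1$ be different from all $x_j$, and let $r\leq K^d$ be the number of indices with $x_j<K$. Let $Q_K$ be the sum of a Poisson variable with mean $\lambda K^d$ and of Bernoulli variables with means $(K/x_j)^d$ for $j>r$, all independent. Let $\Xi_K$ consist of the points $(d-1)x_j^{d-1}\gamma_j$ for $j\leq r$, together with $Q_K$ independent copies of $(d-1)K^{d-1}\gamma$.

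Write $X$ for the right-hand side of \eqref{eq:main}, and $X^K$ for the same triple built from $\Xi_K$, with $X^K:=(0,0,0)$ if $\Xi_K$ is empty.

\begin{lemma}\label{lem:thin}
 As $K\to\infty$, we have $X^K\dto X$.
\end{lemma}

\begin{proof}
 We realize $\Xi_K$ as a thinning of $\Xi$. The density of $(d-1)x^{d-1}\gamma$ is
 \[
  f_x(y)=\frac{x^{-d}y^{\theta-1}}{(d-1)^\theta\,\Gamma(\theta)}\exp\Big(-\frac{x^{1-d}y}{d-1}\Big).
 \]
 Assign the type $x_j$ to the point $(d-1)x_j^{d-1}\gamma_j$, and the type $\infty$ to the Poisson points. Independently for each point, retain a point $y$ of type $x$ with probability
 \[
  \pi_K(x,y):=\exp\Big(-\frac{\max(K^{1-d}-x^{1-d},0)\,y}{d-1}\Big).
 \]
 Points of type $x<K$ are always retained. For $K<x<\infty$ we have $\pi_K(x,y)f_x(y)=(K/x)^df_K(y)$, and $\pi_K(\infty,y)$ times the intensity \eqref{eq:intensity} equals $\lambda K^df_K(y)\Di y$. So the retained points are distributed as $\Xi_K$.

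 As $K\to\infty$, the probabilities $\pi_K$ increase to $1$. Using one uniform variable per point for all $K$, we may thus assume that $\Xi_K$ increases to $\Xi$. Then eventually $\min\Xi_K=\xi_*$, and the function $F$ built from $\Xi_K$ decreases pointwise to that built from $\Xi$. The corresponding values of $\Lambda$ converge by monotone convergence. Those of $Z$ converge by dominated convergence, with majorant $1-e^{-\xi_*/t^d}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We drop the index $n$ from $S_n$, $\sigma_n$ and $v_{n,j}$, and put $N=\sigma^\beta$ and $A=\sigma^\alpha$. For a non-empty set $V$ of vertices, let
\[
 X_n(V):=\Big(\frac{|J_V|}N,\ \frac{M_V}N,\ \sum_{i\notin J_V}\delta_{i/A}\Big),
\]
and let $X_n(\emptyset):=(0,0,0)$. Take $K$ and $r$ as in Section~\ref{ssec:XiK}, and set $k=\ceil{K\sigma}$. By Lemma~\ref{lem:thin} and the approximation theorem, \eqref{eq:main} follows once we know that $X_n(S(k))\dto X^K$, and that $X_n(S(k))$ is close to $X_n(S)$ for large $K$.

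\subsection{The truncated set}

For large $n$ we have $v_j\leq k$ for $j\leq r$, and $v_j>k+1$ for $j>r$. Thus $S(k)$ consists of $v_1,\dots,v_r$ and of $Q$ further vertices, where $Q$ is a sum of independent Bernoulli variables with means $p_j=(k/(v_j-1))^d$, $j>r$. Each $p_j$ tends to $(K/x_j)^d$. By \eqref{eq:sigma}, we have $p_j\leq(k/\sigma)^d/j$, and for fixed $j_0>r$,
\[
 \sum_{j>j_0}p_j\to K^d\Big(\lambda+\sum_{j>j_0}x_j^{-d}\Big).
\]
By Le Cam's inequality \cite{LeCam}, the contribution of the indices $j>j_0$ to $Q$ is within total variation distance $\sum_{j>j_0}p_j^2\leq C/j_0$ of a Poisson variable with the same mean. Letting $j_0\to\infty$ shows that $Q\dto Q_K$.

Fix $q$ with $r+q\geq1$, and condition on a value of $S(k)$ with $Q=q$. The arrows of the $q$ further vertices are then uniform on $[k]$ and independent of each other and of $G_k$. The arrows of $k+1,\dots,k+q$ have the same property when conditioned to end in $[k]$, which they do with probability $1-O(q^2/k)$. We can therefore couple $S(k)$ with the deterministic set
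\[
 V=\{v_1,\dots,v_r,k+1,\dots,k+q\}
\]
in an unconditioned copy of $G$, such that whp corresponding vertices have the same descendants in $[k]$, and no descendants outside $[k]$ except possibly themselves. So the distance between $X_n(S(k))$ and $X_n(V)$ tends to $0$ in probability, uniformly in the conditioning.

Theorem~\ref{thm:tech} applies to $V$, with $s=\sigma$ and limiting positions $x_1,\dots,x_r,K,\dots,K$. We have $|J_V|=\sum_I(-1)^{|I|+1}|D^I|$ and $M_V=\min_j|D^{\{j\}}|$. By \eqref{eq:finite}, the limit of $X_n(V)$ is therefore $X^K$ conditioned on $Q_K=q$. Summing over $q$, we conclude that $X_n(S(k))\dto X^K$.

\subsection{Removing the truncation}

Let $0<\gep<1$. Choose $K_0\geq1$ with $\exp(-K_0^d)<\gep$, and let $k_0=\ceil{K_0\sigma}$. By Lemma~\ref{lem:first} and \eqref{eq:rhomom}, the vertex $v^*=\min S(k_0)$ exists with probability at least $1-\gep$, and conditionally on this,
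\[
 \IE|D_{v^*}|\leq CN,\qquad\IE|D_{v^*}\cap(TN,\infty)|\leq2+CT^{1-d}N\quad(T\geq1),
\]
where $C$ depends only on $d$ and $K_0$. Hence, for any sufficiently large fixed $T\geq3$ and all large $n$, with probability at least $1-2\gep$,
\begin{equation}\label{eq:good1}
 S(k_0)\neq\emptyset,\qquad|D_{v^*}|\leq TN/2,\qquad|D_{v^*}\cap(TN,\infty)|\leq\gep N.
\end{equation}
Next, Lemma~\ref{lem:trunc} gives $\IE|\cB_k\cap[0,y]|\leq(2d+2)K^{-1/3}y^{d+1}\sigma^{1-d}$ for all $y>0$. We use this with $y=TA$ and $y=TN$, recalling that $A^{d+1}=N^d=\sigma^{d-1}$. By Markov's inequality, if $K\geq K_0$ is large enough in terms of $T$ and $\gep$, then with probability at least $1-\gep$,
\begin{equation}\label{eq:good2}
 \cB_k\cap[0,TA]=\emptyset,\qquad|\cB_k\cap[0,TN]|\leq\gep N.
\end{equation}

Suppose that \eqref{eq:good1} and \eqref{eq:good2} hold and that $n$ is large, so that $TA\leq TN\leq k$. We have
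\[
 J_S\subseteq J_{S(k)}\subseteq D_{v^*}\qquad\text{and}\qquad(J_{S(k)}\setminus J_S)\cap[k]\subseteq\cB_k.
\]
It follows that $0\leq|J_{S(k)}|-|J_S|\leq2\gep N$, and that the point processes in $X_n(S)$ and $X_n(S(k))$ agree on $[0,T]$. Moreover, every $v\in S\setminus S(k)$ satisfies $[k]\setminus\cB_k\subseteq D_v$, so
\[
 |D_v|\geq(T-\gep)N-1>TN/2\geq|D_{v^*}|.
\]
Hence $M_S=M_{S(k)}$. Since $\gep$ can be arbitrarily small and $T$ arbitrarily large, the approximation theorem yields \eqref{eq:main}.

The smallest point of a counting measure on $[0,\infty)$ is a vaguely continuous function at every non-zero measure, and $\IP(\min\Pi>t\mid\Xi)=\exp(-\Lambda t^{d+1}/(d+1))$. This gives \eqref{eq:mainL}.

\subsection{Convergence of moments}

We first bound the earliest non-descendant of a single vertex.

\begin{lemma}\label{lem:Lmom}
 For each $p\in\IN$, we have $\sup_{v\geq2}\IE(v^{-\alpha}L_{\{v\}})^p<\infty$.
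\end{lemma}

\begin{proof}
 We may assume that $v$ is large. Fix an integer $q>p$. For $2\leq x\leq v^{1/d}/2$, put $i=\floor{xv^\alpha}$ and $m=\floor{xv^\beta}$, so that $2\leq i\leq m<v$. Let $W=|O_m\cap[i]|$. By \eqref{eq:sources},
 \[
  \IE W=\sum_{l\leq i}\Big(\frac{l-1}{m-1}\Big)^d\geq\frac{i^{d+1}}{Cm^d}\geq\frac xC.
 \]
 The in-degrees in $G_m$ are the occupancy numbers of independently thrown balls. Such numbers are negatively associated, also when the balls are not identically distributed \cite{DR}. Hence
 \[
  \IE e^{-W}\leq\prod_{l\leq i}\IE e^{-\one\{l\in O_m\}}\leq e^{-\IE W/2}.
 \]
 If $L_{\{v\}}>xv^\alpha$, then $O_m\cap[i]\subseteq H_m^v$. Given $G_m$ and $\cF_m$, the latter event has probability at most $(\rho_m^v)^W$. By \eqref{eq:rhomom},
 \[
  \IP(L_{\{v\}}>xv^\alpha)\leq\IP(W<q)+\IE(\rho_m^v)^q\leq e^{q-x/C}+C_qx^{-dq}\leq C_q'x^{-dq}.
 \]
 This bounds the contribution to the $p$-th moment from values of $v^{-\alpha}L_{\{v\}}$ up to $v^{1/d}/2$. Since $L_{\{v\}}\leq v+1$, larger values contribute at most $C(v+1)^pv^{-q}$.
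\end{proof}

As $|J_S|\leq M_S$, it suffices to show that every moment of $Y:=M_S/N+L_S/A$ is bounded in $n$. Let $k_l=\ceil{l\sigma}$, and let $\tau$ be the least $l\in\IN$ with $S(k_l)\neq\emptyset$. By Lemma~\ref{lem:first}, $\IP(\tau\geq l)\leq\exp(-(l-1)^d)$. On the event $S(k_l)\neq\emptyset$, let $v^*=\min S(k_l)$ and $D'=D_{v^*}\setminus\{v^*\}$. Then
\[
 M_S\leq1+|D'|\qquad\text{and}\qquad L_S\leq1+\min(\IN\setminus D').
\]
By Lemma~\ref{lem:first}, the conditional law of $D'$ is that of $D_w\setminus\{w\}$ for some $w\leq k_l+1$. Theorem~\ref{thm:Janson} and Lemma~\ref{lem:Lmom} thus give $\IE[Y^{2p}\one\{S(k_l)\neq\emptyset\}]\leq Cl^{2p}$, with $C$ independent of $l$. By the Cauchy--Schwarz inequality,
\[
 \IE Y^p=\sum_{l\geq1}\IE\big[Y^p\one\{\tau=l\}\big]\leq C\sum_{l\geq1}l^pe^{-(l-1)^d/2}<\infty,
\]
uniformly in $n$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proofs of Corollaries~\ref{cor:two} and \ref{cor:window}}

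For $S_n=\{n,n+1\}$ we have $\sigma_n\sim2^{-1/d}n$, so $x_1=x_2=2^{1/d}$ and $\lambda=0$. Then \eqref{eq:finite} and $(x_1\sigma_n)^\beta\sim n^\beta$ give \eqref{eq:pair}. For $S_n=\{n\}$ we have $\sigma_n=n-1$ and $\Xi=\{(d-1)\gamma\}$. Hence $Z=\kappa((d-1)\gamma)^{1/d}$ and $\Lambda=1/((d-1)\gamma)$, and \eqref{eq:mainL} becomes \eqref{eq:single}.

In Corollary~\ref{cor:window}, the asymptotics of $\sigma_n$ follow by comparing \eqref{eq:sigma} with an integral. Moreover,
\[
 (n/\sigma_n)^d=\sum_{0\leq l<m_n}\Big(\frac n{n+l}\Big)^d\to\infty,
\]
so all $x_j$ are infinite and $\lambda=1$. The integral in \eqref{eq:EZ} then equals $\Gamma(1+1/(d\theta))$, which gives \eqref{eq:windowmean}. Finally, the limit in \eqref{eq:weibull} is the probability that the Poisson process with intensity \eqref{eq:intensity} has no point in $(0,(t/\kappa)^d]$.

\end{document}
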